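# Time-reversed encoding for correlated sources over multiple-access relay channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new single-letter sufficient condition for lossless transmission of correlated sources over a discrete memoryless multiple-access relay channel with side information. The transmitters encode their source blocks in reverse time order. The condition contains those of Murin, Dabora and Gündüz, of Cover, El Gamal and Salehi, and of Yassaee and Aref for this channel. It can exceed all of them by an unbounded factor in rate, even when they are applied to blocks of any length. For a class of degraded and semi-deterministic channels with nested sources we prove a matching converse, which can be strictly stronger than the cut-set bound.

## 1. Introduction

### The problem

All alphabets are finite and logarithms are to base 2. The tuples $(S_1,S_2,W,W_3)$ are i.i.d. in time. The multiple-access relay channel (MARC) $p(y,y_3|x_1,x_2,x_3)$ is memoryless. In a $(k,m)$ code:

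- transmitter $i\in\{1,2\}$ maps $S_i^k$ to $X_i^m$;
- the relay sends at time $t$ a function $X_{3,t}$ of $(Y_3^{t-1},W_3^k)$;
- the destination estimates $(S_1^k,S_2^k)$ from $(Y^m,W^k)$.

Let $r^*$ be the supremum of $\lim k/m$ over code sequences with $k\to\infty$ and vanishing block error probability. If $r^*>1$, the sources can be reliably transmitted with one channel use per source symbol, which is the notion used in [1].

### Previous results

Throughout, $\{i,j\}=\{1,2\}$ when both indices appear.

**(MDG3)** The main theorem of Murin, Dabora and Gündüz [1, Thm. 3] uses inputs of the form $p(v_1)p(x_1|s_1,v_1)p(v_2)p(x_2|s_2,v_2)p(x_3|v_1,v_2)$. It requires

$$H(S_i|S_j,W_3)<I(X_i;Y_3|S_j,V_i,X_j,X_3,W_3),\tag{1a}$$
$$H(S_1,S_2|W_3)<I(X_1,X_2;Y_3|V_1,V_2,X_3,W_3),\tag{1b}$$
$$H(S_i|S_j,W)<I(X_i,X_3;Y|S_j,V_j,X_j,W),\tag{1c}$$
$$H(S_1,S_2|W)<I(X_1,X_2,X_3;Y|W),\tag{1d}$$

and one further upper bound on each $H(S_i|S_j,W)$. By [1, Prop. 3], it contains [1, Thm. 1] and [1, Prop. 2].

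**(MDG2)** The condition [1, Thm. 2] (see also [2]) uses inputs $p(x_1|s_1)p(x_2|s_2)p(x_3|s_1,s_2)$. It requires (1d) and

$$\begin{aligned}H(S_i|S_j,W_3)&<I(X_i;Y_3|S_i,X_j,X_3),\\ H(S_1,S_2|W_3)&<I(X_1,X_2;Y_3|S_1,S_2,X_3),\\ H(S_i|S_j,W)&<I(X_i,X_3;Y|S_j,X_j,W).\end{aligned}\tag{2}$$

Whether MDG3 contains MDG2 is left open in [1, Sec. VII].

**(YA)** The compress-forward condition of Yassaee and Aref [3], specialized to the MARC with $W_3$ unused, takes $p(q)\prod_{l=1}^3p(x_l|q)\,p(\hat y|x_3,y_3,q)$. For nonempty $A\subseteq\{1,2\}$ and $A'=\{1,2\}\setminus A$, it requires

$$\begin{aligned}H(S_A|S_{A'},W)<\min\{&I(X_A;Y,\hat Y|X_{A'},X_3,Q),\\ &I(X_A,X_3;Y|X_{A'},Q)-I(Y_3;\hat Y|X_1,X_2,X_3,Y,Q)\}.\end{aligned}\tag{3}$$

**(CES)** With the relay input fixed, the multiple-access condition of Cover, El Gamal and Salehi [4] applies.

These are the best explicit conditions I know for this model. The general theorem of Lee and Chung [5] gives a condition only after a scheme for the time-unfolded network has been supplied.

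The *block version* of a condition treats $k$ source symbols as one symbol and $m$ channel uses as one use, and certifies the rate $k/m$. Let $r_{\rm old}$ be the supremum of the rates certified by block versions of the four conditions above. Block CES is tight when there is no relay [4], so $r_{\rm old}$ also accounts for the improvements on CES by Dueck [6] and Padakandla [7].

### New results

1. Theorem 1 is a decode-forward condition that contains both MDG3 and MDG2. Theorem 2 adds partial decoding and compression, and also contains YA and CES.
2. Theorem 3 gives channels on which Theorem 1 certifies rate 1, which is nearly optimal, while $r_{\rm old}$ is arbitrarily small. It also shows that MDG3 does not contain MDG2.
3. Theorem 4 determines $r^*$ exactly for a class of MARCs. Binary examples in this class show that both the earlier sufficient conditions and the necessary conditions of [1] are loose.

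The general problem remains open, and nothing new is claimed for the multiple-access channel without a relay.

**Ideas used.** Correlation-preserving codewords are from [4], and partial decoding and compression are from [8]. Backward encoding is used for messages in [9], and descriptions of a future block are used in [10, 11]. Stationary coupling of blocks is due to Han [12] and is used for sources in [13]. Backward decoding of relay compressions appears in [14]. The proof uses the random binning method of [15].

## 2. The decode-forward theorem

In each block, transmitter $i$ chooses a cooperation word $V_i$ and an input $X_i$. They depend on its current source block and on the cooperation word $V_i^+$ of the *next* block, so encoding runs from the last block to the first. The relay decodes forward: knowing $V$, it recovers the sources and $V^+$. The destination decodes backward.

Let $S_0$ be a function of $S_1$ that is also a function of $S_2$; it may be constant. Let $X_0$, $V=(V_0,V_1,V_2)$ and $V^+=(V_0^+,V_1^+,V_2^+)$ be auxiliary variables. Consider a pmf

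$$\begin{aligned}&\pi(v^+)\,p(s_1,s_2,w,w_3)\,p(v_0,x_0|s_0,v_0^+)\\&\quad\times\prod_{i=1}^2p(v_i,x_i|s_i,v_i^+,v_0^+,v_0,x_0)\;p(x_3|v)\,p(y,y_3|x_1,x_2,x_3)\end{aligned}\tag{4}$$

that is *stationary*, meaning that $V$ also has law $\pi$. Generate $W_3^+$ from $V^+$ alone through $p(w_3|v)$. Then $(V^+,W_3^+)$ has the law of $(V,W_3)$.

Let $\mathcal A=\{\{1\},\{2\},\{1,2\},\{0,1,2\}\}$. For $A\in\mathcal A$, put $\bar A=\{0,1,2\}\setminus A$ and $K_A=(S_l,V_l,X_l,V_l^+)_{l\in\bar A}$.

**Theorem 1.** *Suppose a stationary pmf (4) satisfies, for every $A\in\mathcal A$,*

$$H(S_A|S_{\bar A},W_3)+I(V_A;K_A,W_3^+|V_{\bar A},W_3)<I(X_1,X_2;Y_3|K_A,V,X_3,W_3,W_3^+),\tag{5}$$
$$H(S_A|S_{\bar A},W)<I(X_1,X_2,X_3;Y|K_A,V^+,W).\tag{6}$$

*Then $r^*>1$, with codes in which the relay also recovers both sources.*

The following special case is the easiest to compare with [1].

**Corollary.** *Let the inputs have the form*

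$$p(v_1,x_1|s_1)\,p(v_2,x_2|s_2)\,p(x_3|v_1,v_2).\tag{7}$$

*Then $r^*>1$ if (1b)–(1d) hold and*

$$H(S_i|S_j,W_3)+I(V_i;S_j|V_j,W_3)<I(X_i;Y_3|S_j,V_i,X_j,X_3,W_3).\tag{8}$$

If each $V_i$ is independent of $S_i$, the extra term in (8) vanishes and MDG3 follows. If $V_i=S_i$, the extra term again vanishes. In that case the conditions become MDG2, because $X_i$ is independent of the other source and input variables given $S_i$.

We derive Theorem 1 and the Corollary in Section 4 from a more general result.

## 3. The general theorem

Let $U_0,U_1,U_2,U_3,X_0,\hat Y$ be auxiliary variables, and let $V_i$ be a function of $U_i$ for $i=0,1,2$. Put

$$\begin{aligned}C_0&=(S_0,V_0^+),\\ C_i&=(S_i,V_i^+,V_0^+,U_0,X_0)\qquad(i=1,2),\\ C_3&=(U_0,U_1,U_2,U_3,X_3,Y_3,W_3,V^+).\end{aligned}$$

A *design* is a pmf

$$\pi(v^+)\,p(s_1,s_2,w,w_3)\prod_{i=0}^2p(u_i,x_i|c_i)\;p(u_3,x_3|v,w_3)\,p(y,y_3|x_1,x_2,x_3)\,p(\hat y|c_3)\tag{9}$$

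under which $V$ has law $\pi$. Adjoin $W_3^+$ as before.

There are seven *layers*: $U_0,U_1,U_2$, then $Z_i=(S_i,X_i)$ for $i=0,1,2$, and $Z_3=(U_3,\hat Y)$. The relay will decode the first three. Give the layers the partial order generated by

$$U_0\prec U_i\prec Z_i,\qquad U_0\prec Z_0\prec Z_i,\qquad U_i\prec Z_3\qquad(i=1,2).$$

An *up-set* is a set of layers closed under going up. We identify a set $E$ of layers with the tuple of its variables, and write $E^c$ for the other layers.

Assign each layer a rate $\rho\ge0$ such that, for $i=0,1,2$,

$$\begin{gathered}\rho(U_i)\le H(U_i|C_i),\qquad \rho(U_i)+\rho(Z_i)\le H(U_i,X_i|C_i),\\ \rho(Z_3)\le H(U_3|V,W_3)+H(\hat Y|C_3).\end{gathered}\tag{10}$$

Write $\rho(E)$ for the sum of the rates in $E$, and put $O=(V^+,Y,W)$. Say that transmitter $i$ is *heard* if $p(y_3|x_1,x_2,x_3)$ depends on $x_i$.

**Theorem 2.** *We have $r^*\ge1$ if some design and rates (10) satisfy the following.*

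*(a) For every $A\in\mathcal A$, the entropy*
$$H(U_A,V_A^+\mid U_{\bar A},V_{\bar A}^+,V,X_3,Y_3,W_3,W_3^+)$$
*is zero or less than $\sum_{i\in A}\rho(U_i)$.*

*(b) For every up-set $E$, either $H(E|E^c,O)<\rho(E)$ or $H(E\setminus\{Z_3\}\mid E^c\setminus\{Z_3\},O)=0$.*

*(c) For $i=1,2$, either $V_i=V_i^+$ or transmitter $i$ is heard. Either $V_0=V_0^+$ or some transmitter is heard.*

### Two binning lemmas

Both lemmas are standard in kind [15, 16]. Bold letters denote sequences of length $n$.

**Lemma 1.** *Let $(\mathbf T,\mathbf C)$ consist of $n$ i.i.d. copies of $(T,C)$, and let $G=g(\mathbf T,\mathbf C)$ take at most $M'$ values. Let $F=h(\mathbf T,\mathbf C)$, where $h$ is an independent random function. Assume that for each $\mathbf c$ the values $h(\mathbf t,\mathbf c)$ are independent and uniform on $[M]$. If $\limsup n^{-1}\log(MM')<H(T|C)$, then, uniformly in $g$,*
$$\mathbb E_h\,\|P_{\mathbf CGF}-P_{\mathbf CG}\times\mathrm{Unif}[M]\|_1\to0 .$$

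*Proof.* Fix a small $\epsilon>0$ and put $\xi=2^{-n(H(T|C)-\epsilon)}$. Discard the pairs with $p(\mathbf t|\mathbf c)>\xi$. Their probability tends to zero, and discarding them changes the norm by at most twice that probability.

For fixed $\mathbf c$, let $\sigma(g',f)$ be the remaining conditional mass of $\{G=g',F=f\}$. Its mean over $h$ is $1/M$ times the remaining mass of $\{G=g'\}$. Its variances sum to at most $\sum_{\mathbf t\text{ kept}}p(\mathbf t|\mathbf c)^2\le\xi$. By Cauchy–Schwarz,
$$\mathbb E\sum_{g',f}|\sigma-\mathbb E\sigma|\le(MM'\xi)^{1/2}\to0.\qquad\square$$

**Lemma 2.** *Take $n$ i.i.d. copies of a finite partially ordered family of variables $L$ and an observation $O$. For each $L$, let $F_L$ be an independent uniformly random function of $(\mathbf L':L'\preceq L)$ with at least $2^{nR(L)}$ values. Suppose that for every up-set $E$, the entropy $H(E|E^c,O)$ is zero or less than $\sum_{L\in E}R(L)$. Then all the $\mathbf L$ can be recovered from $\mathbf O$ and the $F_L$ with vanishing error probability.*

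*Proof.* The decoder looks for a unique tuple that has the given hash values and is jointly $\epsilon$-typical with $\mathbf O$, in the sense of [16]. The true tuple qualifies with probability tending to one.

For a competitor, let $E$ be the smallest up-set containing the layers where it is wrong. The competitor is correct on $E^c$, and every hash in $E$ has a wrong argument. It therefore matches all hashes with probability at most $2^{-n\sum_{L\in E}R(L)}$.

There are at most $2^{n(1+\epsilon)H(E|E^c,O)}$ typical competitors with this $E$. If the entropy is zero there are none, because typical sequences contain only symbols of positive probability. A union bound with small $\epsilon$ finishes the proof. $\square$

### Proof of Theorem 2

**Step 0: simplifying (b).** Let $J$ denote the six layers other than $Z_3$.

*Case 1: $H(Z_3|J,O)\ge\rho(Z_3)$.* For an up-set $E$ of $J$, apply (b) to $E\cup\{Z_3\}$. The chain rule shows that $H(E|J\setminus E,O)$ is zero or less than $\rho(E)$. We then delete the layer $Z_3$ and omit every operation on it below. The relay draws $X_3$ from $p(x_3|v,w_3)$. Conditions (a) and (c) are unaffected.

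*Case 2: $H(Z_3|J,O)<\rho(Z_3)$.* Suppose $E$ satisfies the second alternative in (b). If $Z_3\notin E$, then $H(E|E^c,O)=0$. If $Z_3\in E$, then $H(E|E^c,O)=H(Z_3|J,O)<\rho(E)$.

In Case 2, $p(y|x_1,x_2,x_3)$ must depend on $x_3$. Otherwise $U_3$ would be independent of $(J,O)$ given $(V,W_3)$, and we would have
$$H(Z_3|J,O)\ge H(U_3|V,W_3)+H(\hat Y|C_3)\ge\rho(Z_3).$$

In both cases, for every up-set $E$ of the retained layers, $H(E|E^c,O)$ is zero or less than $\rho(E)$. Choose $\delta>0$ so that these strict inequalities, and those in (a), survive replacing $\rho$ by $R=(1-\delta)\rho$.

**Step 1: an ideal process.** Fix $B$ and take $B$ source blocks of length $n$. Independently, draw $(\mathbf V_{B+1},\mathbf W_{3,B+1})$ i.i.d. from the law of $(V,W_3)$. Apply the kernels of (9) coordinatewise, with $\mathbf V_{b+1}$ serving as $V^+$ in block $b$, in this order:

1. For $b=B,\dots,1$ and $i=0,1,2$, draw $(\mathbf U_{i,b},\mathbf X_{i,b})$.
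2. Draw $\mathbf U_{3,1}$.
3. For $b=1,\dots,B$, draw $\mathbf X_{3,b}$, then $(\mathbf Y_b,\mathbf Y_{3,b})$, then $(\hat{\mathbf Y}_b,\mathbf U_{3,b+1})$.

By stationarity and downward induction on $b$, block $b$ together with $(\mathbf V_{b+1},\mathbf W_{3,b+1})$ consists of $n$ i.i.d. copies of the design.

For each layer $L$ and block $b$, take an independent uniformly random function with $\lceil2^{nR(L)}\rceil$ values. Apply it to the block-$b$ sequences of all layers $L'\preceq L$, together with a *tag*, and call the result $F_{L,b}$. The tag is

- $(\mathbf V_{0,b+1},\mathbf V_{i,b+1})$ for $L=U_i$;
- $\mathbf U_{3,b+1}$ for $L=Z_3$;
- empty for the other layers.

**Step 2: decoding in the ideal process.** Give all hash values to both decoders.

Suppose the relay knows $\mathbf V_b$. Apply Lemma 2 to the three variables $(U_i,V_i^+)$, ordered by $0\prec1$ and $0\prec2$, with observation $(V,X_3,Y_3,W_3,W_3^+)$. By (a), the relay recovers $\mathbf U_{0,b},\mathbf U_{1,b},\mathbf U_{2,b}$ and $\mathbf V_{b+1}$ at the end of block $b$.

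Suppose the destination knows $(\mathbf V_{b+1},\mathbf U_{3,b+1})$. It then knows all the tags of block $b$. By Step 0 and Lemma 2, it recovers every layer of block $b$. These determine the sources of that block and $(\mathbf V_b,\mathbf U_{3,b})$.

Let $\mathcal E$ be the event that one of these $2B$ decoding steps fails when given correct inputs. Its probability tends to zero.

**Step 3: fixing the hash values in advance.** Define a second process in which all the $F_{L,b}$ are drawn first, independently and uniformly. Each draw of $(\mathbf U_{i,b},\mathbf X_{i,b})$ is conditioned on producing the prescribed $(F_{U_i,b},F_{Z_i,b})$. Each draw of $(\hat{\mathbf Y}_b,\mathbf U_{3,b+1})$ is conditioned on producing the prescribed $F_{Z_3,b}$. If a conditioning event has probability zero, the draw is arbitrary.

Consider one such draw $\mathbf t$, with conditioning variables $\mathbf c$ and hash values $f$. Its kernel is $P(f|\mathbf c)P(\mathbf t|\mathbf c,f)$ in the ideal process and $\mathrm{Unif}(f)P(\mathbf t|\mathbf c,f)$ in the second. All other kernels agree. By telescoping, the $\ell_1$ distance between the processes is at most the sum, over these at most $4B$ draws, of
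$$\|P_{\mathbf CF}-P_{\mathbf C}\times\mathrm{Unif}\|_1,$$
computed in the ideal process.

Each term tends to zero in expectation, by (10) and the following uses of Lemma 1. Hashes of rate zero are constant and need no argument.

- For $F_{U_i,b}$, take $T=U_i$ and $C=C_i$, with $G$ constant.
- For $F_{Z_i,b}$ with $i\le2$, take $T=(U_i,X_i)$, $C=C_i$ and $G=F_{U_i,b}$.
- For $F_{Z_3,b}$, take $\mathbf T=(\hat{\mathbf Y}_b,\mathbf U_{3,b+1})$ and $C=(C_3,W_3^+)$, with $G$ constant. Here $H(T|C)=H(\hat Y|C_3)+H(U_3|V,W_3)$.

Hence $\mathcal E$ has vanishing probability in the second process too.

**Step 4: the code.** Make public the hash functions, the prescribed hash values, $(\mathbf V_{B+1},\mathbf W_{3,B+1})$, and the seeds used for the nodes' draws. All of these are independent of the sources and of the channel noise.

Each transmitter can now make its draws before transmission, from its own source alone. Both obtain the same $(\mathbf U_{0,b},\mathbf X_{0,b})$. The relay makes its draws causally, using its estimates in place of the true sequences.

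It remains to start the two decoders. If $V_i=V_i^+$, then $\mathbf V_{i,1}$ equals the public $\mathbf V_{i,B+1}$. Otherwise, by (c), a transmitter that knows $\mathbf V_{i,1}$ has positive capacity to the relay when the other inputs are suitably fixed. It sends $\mathbf V_{i,1}$ in a preamble. If $Z_3$ was retained, Step 0 shows that the relay has positive capacity to the destination, and it sends $\mathbf U_{3,B+1}$ after block $B$. These transmissions take at most $\kappa n$ channel uses, with $\kappa$ independent of $B$.

Until the first decoding error, the code runs exactly as the second process does. Its error probability therefore tends to zero. Fixing the public randomness gives deterministic codes, so $r^*\ge B/(B+\kappa)$. Let $B\to\infty$. $\square$

## 4. Consequences of Theorem 2

**Proof of Theorem 1.** For $i=0,1,2$ take
$$U_i=(S_i,V_i,X_i),\qquad \rho(U_i)=H(U_i|C_i),\qquad \rho(Z_i)=0.$$
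Take $U_3=X_3$, $\hat Y$ constant and $\rho(Z_3)=H(X_3|V)$.

Fix $A\in\mathcal A$, and put $\rho_A=\sum_{i\in A}\rho(U_i)$ and $D=(K_A,W_3,W_3^+)$. In (4), $U_{\bar A}$ is generated from $(S_{\bar A},V^+_{\bar A})$ alone. The chain rule and stationarity therefore give

$$\begin{aligned}H(U_A,V_A^+|D)&=H(S_A|S_{\bar A},W_3)+H(V_A|V_{\bar A},W_3)+\rho_A,\\ H(U_A,X_3|K_A,V^+,W)&=H(S_A|S_{\bar A},W)+\rho_A+\rho(Z_3).\end{aligned}$$

Since $V_A$ is a function of $U_A$ and $X_3$ is generated from $V$, the entropy in (a) equals
$$H(U_A,V_A^+|D)-H(V_A|D)-I(X_1,X_2;Y_3|D,V,X_3).$$
This is less than $\rho_A$ exactly when (5) holds.

An up-set containing none of $U_0,U_1,U_2$ satisfies the second alternative in (b). In any other up-set $E$, the $U$-layers are indexed by some $A\in\mathcal A$, and $E$ contains $Z_3$ and the $Z_i$ with $i\in A$. Thus
$$H(E|E^c,O)=H(U_A,X_3|K_A,V^+,W)-I(X_1,X_2,X_3;Y|K_A,V^+,W).$$
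This is less than $\rho(E)=\rho_A+\rho(Z_3)$ exactly when (6) holds.

For $A=\{i\}$, the right side of (5) is positive, so transmitter $i$ is heard. This gives (c). Hence $r^*\ge1$, and the relay decodes the $U_i$, which contain the sources.

Finally, apply this conclusion to blocks of $k+1$ source symbols and $k$ channel uses. Use $k$ independent copies of (4), with kernels that ignore the last source symbol. The source entropies in (5) and (6) are multiplied by $k+1$, and the mutual informations by $k$. The inequalities still hold for large $k$, so $r^*>1$. $\square$

**Proof of the Corollary.** Take $S_0,V_0,X_0$ constant, let the kernels ignore $v^+$, and let $\pi$ be the law of $V$. Then $(V^+,W_3^+)$ is independent of everything else. So (6) becomes (1c) and (1d), and (5) for $A\supseteq\{1,2\}$ becomes (1b).

For $A=\{i\}$, the extra term in (5) is $I(V_i;S_j|V_j,W_3)$. Given $(S_j,V_i,X_j,X_3,W_3)$, the pmf factors into a function of $(s_i,x_i,y_3)$ times a function of $v_j$. So $V_j$ can be dropped from the conditioning on the right of (5), which gives (8). $\square$

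**CES.** Take all the $U_i$, $X_3$ and $\hat Y$ constant, $X_0$ independent of the sources, and equality in (10). Then (b) follows from
$$H(S_A|S_{\bar A},W)<I(X_1,X_2;Y|S_{\bar A},X_{\bar A},W),\qquad A\in\mathcal A.$$
These are the four CES inequalities. Conditions (a) and (c) are trivial.

**YA.** Take $U_0=V_0=V_0^+=Q$ and $U_3=X_3$, with $U_1,U_2,S_0,X_0$ constant and equality in (10). The up-sets $\{Z_i:i\in A\}$ and $\{Z_i:i\in A\}\cup\{Z_3\}$ give the two terms of (3). The other up-sets give nothing new, and (a) and (c) are again trivial.

## 5. An unbounded gain

A MARC is *physically degraded* if $p(y,y_3|x_1,x_2,x_3)=p(y_3|x_1,x_2,x_3)\,p(y|y_3,x_3)$.

**Theorem 3.** *(i) For every integer $q\ge2$ there are a deterministic, physically degraded MARC and a full-support source pair without side information that satisfy Theorem 1 and have*
$$r_{\rm old}\le\frac7{\log q},\qquad 1<r^*\le1+\frac3{\log q}.$$
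*On this example the block version of the Corollary certifies at most $12/\log q$. So the dependence on $V^+$ in (4) is essential.*

*(ii) Neither of MDG2 and MDG3 is contained in the block version of the other.*

*Proof.* (i) Let $S_1$ be uniform on $[q]$. Let $S_2=S_1$ with probability $1-\epsilon$, and otherwise let $S_2$ be independent and uniform.

Let $\mathrm{eq}(\cdot)$ return the common value of its arguments if they are all equal, and $*$ otherwise. The inputs are $X_i=(X_i',X_i'',N_i)\in[q]\times[q]\times\{0,1\}$ and $X_3\in[q]$. The outputs are

$$\begin{aligned}Y&=\big(\mathrm{eq}(X_1',X_2',X_3),\,N_1,\,N_2\big),\\ Y_3&=\big(\mathrm{eq}(X_1'',X_2''),\,\mathbf 1\{X_1'=X_2'=X_3\},\,N_1,\,N_2\big).\end{aligned}$$

Here $Y$ is a function of $(Y_3,X_3)$. Since $H(S_1,S_2)\ge\log q$, Fano's inequality gives
$$r^*\le\frac{\log(q+1)+2}{\log q}\le1+\frac3{\log q}.$$

*Theorem 1 applies.* Take $S_0,V_0,X_0$ constant, and set
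$$V_i=X_i'=S_i,\qquad X_i''=V_i^+,\qquad X_3=V_1,$$
with $N_1,N_2$ independent uniform bits. The extra term in (5) is zero.

For $A=\{i\}$, the right sides of (5) and (6) are at least 1, while $H(S_i|S_j)\to0$ as $\epsilon\to0$. For $A\supseteq\{1,2\}$, both right sides equal $H(\mathrm{eq}(S_1,S_2))+2$. This tends to $\log q+2$, while $H(S_1,S_2)\to\log q$. So all the conditions hold for small $\epsilon>0$.

*The other conditions fail.* Let $\alpha_1,\alpha_2$ be independent with pmfs $p_1,p_2$. Let $G\in[q]\cup\{*\}$ take a value $u\in[q]$ only when $\alpha_1=\alpha_2=u$. By Jensen's inequality and Cauchy–Schwarz,
$$H(G)\le2\log\sum_g\sqrt{P(G=g)}\le2\log\Big(1+\sum_u\sqrt{p_1(u)p_2(u)}\Big)\le2 .$$

Now take any block pmf of the form (7), and write $S=(S_1^k,S_2^k)$. The inputs $X_1^m$ and $X_2^m$ are independent given $S$, and also given $(S,V)$. Applying the last bound at each time gives
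$$H(Y^m|S)\le4m,\qquad H(Y_3^m|S,V)\le5m.$$
Also $I(S;Y^m)\le I(S;X_3^m)+H(Y^m|X_3^m)\le I(S;V)+3m$. Therefore

$$H(Y^m)\le I(S;V)+7m,\qquad H(Y_3^m|V)\le H(S|V)+5m.\tag{11}$$

We apply (11) to each condition.

- In MDG3, $I(S;V)=0$, so (1d) forces $H(S)\le7m$.
- In MDG2, $V=S$, so (2) forces $H(S)\le5m$.
- In YA and CES, condition on $Q$ or $X_0$ respectively. The inputs then have the form (7) with $V$ constant. Full support excludes a nonconstant common part at every block length, so both conditions force $H(S)\le7m$.
- In the Corollary, adding (1b) and (1d) gives $2H(S)\le H(S)+12m$.

Since $H(S)\ge k\log q$, part (i) follows.

(ii) Let $\log q>7$ and let $\epsilon$ be small.

First replace the first component of $Y_3$ by $X_1''$. Then MDG2 holds with $X_i'=S_i$, $X_3=S_1$, and the other input components independent and uniform. The output $Y$ is unchanged, so block MDG3 still certifies at most $7/\log q<1$.

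Next, in the original channel, replace the first component of $Y$ by $X_3$. Then MDG3 holds with $V$ constant, $X_i''=S_i$, and all other input components independent and uniform. The output $Y_3$ is unchanged, so block MDG2 still certifies at most $5/\log q<1$.

In both verifications, every single-user bound is at least 1, and every sum bound is at least $\log q+2-o(1)$ as $\epsilon\to0$. $\square$

## 6. A matching converse

In this section we assume the following.

- $S_2$ is a function of $S_1$, and $S_1-W-W_3$ is a Markov chain. The latter holds, for example, if the relay has no side information.
- $a:=H(S_1|S_2,W)$ is positive. Put $c:=H(S_1|W)$.
- $X_2$ is a function of $(Y_3,X_3)$, and transmitter 1 is heard.
- The MARC is physically degraded, or it is semi-deterministic, meaning that $Y_3$ is a function of the inputs.

For a pmf $p(v_0,x_1,x_2,x_3)$ define

$$\begin{gathered}\eta=H(X_2|V_0),\qquad \lambda=I(X_1,X_2;Y_3|V_0,X_3),\qquad \beta=I(X_1,X_2;Y,Y_3|V_0,X_3),\\ \mu=I(X_1,X_3;Y|V_0,X_2),\qquad \nu=I(X_1,X_2,X_3;Y).\end{gathered}$$

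**Theorem 4.** *Under these assumptions,*

$$r^*=\max\ \min\Big\{\frac{\beta-\eta}{a},\ \frac{\mu}{a},\ \frac{\beta}{c},\ \frac{\nu}{c}\Big\},\tag{12}$$

*where the maximum is over $p(v_0,x_1,x_2,x_3)$ with $\eta\le\lambda$ and $|\mathcal V_0|\le|\mathcal X_1||\mathcal X_2||\mathcal X_3|+3$.*

Note that
$$\beta-\eta=I(X_1;Y,Y_3|V_0,X_2,X_3)-I(X_2;X_3|V_0).$$
The subtracted term is the rate that transmitter 1 spends to correlate the relay with the *future* input of transmitter 2.

*Proof.* The support lemma [16, App. C] preserves $p(x_1,x_2,x_3)$, $\eta$, $\lambda$, $\beta$ and $\mu$ with the stated cardinality. The maximum exists by compactness.

**Converse.** Take a sequence of $(k,m)$ codes with vanishing error. Put $G=(W^k,W_3^k)$, so that $H(S_1^k|G)=kc$ and $H(S_1^k|S_2^k,G)=ka$. Let $\tau$ be uniform on $[m]$ and independent of everything else. Set
$$V_0=(\tau,G,X_2^{\tau-1}),\qquad X_l=X_{l,\tau}.$$
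Then $m\eta=H(X_2^m|G)$.

The pair $(X_2^{t-1},X_{3,t})$ is a function of $(G,Y_3^{t-1})$. The chain rule and memorylessness therefore give
$$I(S_1^k;Y_3^m|G)\le m\lambda,\qquad I(S_1^k;Y^m,Y_3^m|G)\le m\beta .$$

The sequence $X_2^m$ is a function of $S_2^k$, and also a function of $(G,Y_3^m)$. Hence
$$m\eta\le I(S_2^k;Y_3^m|G)\le m\lambda,$$
so the pmf is admissible. It also follows that
$$I(S_1^k;Y^m|S_2^k,G)\le I(S_1^k;Y^m,Y_3^m|G)-I(S_2^k;Y^m,Y_3^m|G)\le m(\beta-\eta).$$

Since $X_2^t$ is a function of $S_2^k$, the chain rule also gives
$$I(S_1^k;Y^m|S_2^k,G)\le\sum_t\big[H(Y_t|G,X_2^t)-H(Y_t|X_{1,t},X_{2,t},X_{3,t})\big]=m\mu.$$
In the same way, $I(S_1^k;Y^m|G)\le m\nu$. Fano's inequality now yields
$$k(a-o(1))\le m\min\{\beta-\eta,\mu\},\qquad k(c-o(1))\le m\min\{\beta,\nu\}.$$

**Achievability.** Fix a maximizing pmf and a positive rational $r$ below its value. Because transmitter 1 is heard, some pmf with constant $X_2,X_3$ has $\lambda>\eta=0$. Mix in a small amount of it, recording the choice in $V_0$, and then pass to blocks. We may thus assume that $r=1$ and
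$$\eta<\lambda,\qquad a<\min\{\beta-\eta,\mu\},\qquad c<\min\{\beta,\nu\}.$$
Appending an independent uniform variable to $V_0$ changes none of these quantities, so we may also assume $H(V_0)\ge\lambda$.

Let $T=X_1$ in the degraded case and $T=Y_3$ in the semi-deterministic case. In both cases $T$ is a function of the inputs. With $\gamma=I(X_1;Y|V_0,X_2,X_3,T)$, we have
$$\begin{gathered}\beta=\lambda+\gamma,\qquad \mu\ge\gamma,\qquad \lambda=I(X_2,T;Y_3|V_0,X_3),\\ \lambda-\eta=I(T;Y_3|V_0,X_2,X_3)-I(X_2;X_3|V_0).\end{gathered}$$

Put $t_1=\max\{a-\gamma,0\}+\epsilon$ and $t_0=\lambda-t_1-\epsilon$. For small $\epsilon>0$ both are positive, and

$$t_1<\lambda-\eta,\qquad t_0+t_1<\lambda,\tag{13}$$
$$a<\gamma+t_1,\qquad c<\gamma+t_0+t_1,\qquad a<\mu,\qquad c<\mu+t_0,\qquad c<\nu.\tag{14}$$

The fourth inequality in (14) holds because $\mu\ge\max\{a,\gamma\}$, which gives $\mu+t_0\ge\beta-2\epsilon$.

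Apply Theorem 2 with
$$S_0=S_2,\qquad U_0=(V_0,X_2),\qquad U_1=(X_3,T),\qquad V_1=X_3.$$
Generate $(U_0,U_1,X_1)$ independently of the sources and of $V^+$, and take $X_0,U_2,U_3,\hat Y$ constant. Transmitter 2 sends the second component of $U_0$, and the relay sends $V_1$. Use the rates
$$\begin{aligned}\rho(U_0)&=H(U_0)-t_0,&\rho(Z_0)&=t_0,\\ \rho(U_1)&=H(U_1|U_0)-t_1,&\rho(Z_1)&=H(X_1|U_0,U_1)+t_1,\end{aligned}$$
and rate zero on the other layers. These satisfy (10). They are nonnegative because $t_0<\lambda\le H(U_0)$ and $t_1<\lambda-\eta\le H(U_1|U_0)$.

In (a), the entropy is zero for $A=\{2\}$. For $A=\{1\}$ and $A=\{1,2\}$ it equals
$$H(X_3|V_0)+H(T|U_0,X_3,Y_3)=H(U_1|U_0)-(\lambda-\eta).$$
For $A=\{0,1,2\}$ it equals $H(U_0,U_1)-\lambda$. So (13) gives (a).

In (b), the constant layers can be ignored. So can $Z_2$, because it is a function of $(U_0,Z_0)$ and lies above both. The remaining nonempty up-sets are
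$$\{Z_1\},\quad\{Z_0,Z_1\},\quad\{U_1,Z_1\},\quad\{U_1,Z_0,Z_1\},\quad\{U_0,U_1,Z_0,Z_1\}.$$
For these, $H(E|E^c,O)<\rho(E)$ is, in order, the list (14).

Condition (c) holds because transmitter 1 is heard and $V_2$ is constant. Hence rate $r$ is achievable. $\square$

## 7. Two binary examples

Let all inputs be binary, with no side information. Let $Y=X_2+X_3\in\{0,1,2\}$ and $Y_3=(\tilde X_1,X_2)$, where $\tilde X_1$ is $X_1$ erased with probability $e<1$. This channel satisfies the assumptions of Theorem 4, and
$$\beta=\lambda\le1-e+H(X_2|V_0,X_3),\qquad \mu=H(X_3|V_0,X_2),\qquad \nu=H(Y).$$
The inequality is an equality when $X_1$ is uniform and independent of $(V_0,X_2,X_3)$.

Put $\theta=\log3-\frac23$. Let $p^\circ$ be the pmf of $(X_2,X_3)$ with mass $\frac13$ on each of $00,11$ and mass $\frac16$ on each of $01,10$. We use two facts.

**(F1)** *If $H(Y)=\log3$, then $H(X_3|X_2)=H(X_2|X_3)\le\theta$, with equality only for $p^\circ$.*

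Indeed, the masses of $00,11,01,10$ must be $\frac13,\frac13,p,\frac13-p$. Both entropies equal $f(p)+f(\frac13-p)$, where
$$f(p)=(\tfrac13+p)\log(\tfrac13+p)-p\log p+\tfrac13\log3 .$$
This function is strictly concave, and $2f(\frac16)=\theta$.

**(F2)** *Under $p^\circ$, if $X_2-V_0-X_3$ and $V_0-X_2-X_3$ are both Markov chains, then $X_2$ is a function of $V_0$. The same holds with $X_2$ and $X_3$ exchanged.*

Indeed, $p(x_3|v_0)=p(x_3|x_2)$ whenever $p(v_0,x_2)>0$, and the two rows of $p(x_3|x_2)$ differ.

**Example 1: the earlier sufficient conditions are loose.** Let $H(S_2)=\frac23$, and let $S_1$ consist of $S_2$ and an independent Bernoulli$(\frac13)$ bit. Then $a=\theta$ and $c=\log3$. Using $p^\circ$, constant $V_0$ and independent uniform $X_1$ in (12) gives $r^*\ge1-e/\theta$ for $e\le\frac13$. In particular, $r^*=1$ at $e=0$.

We show that $r_{\rm old}\le r_0$ for a constant $r_0<1$ that does not depend on $e$. CES certifies no positive rate, because $X_1$ does not affect $Y$. Let $G$ be $V_2$ for MDG3, $S_2^k$ for MDG2, and $Q$ for YA. In each case $X_2^m$ and $X_3^m$ are independent given $G$, and the conditions imply
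$$ka\le H(X_3^m|G),\qquad kc\le m+H(X_2^m|G),\qquad kc\le H(Y^m).$$

Taking $V_0=(G,\tau)$ with a uniform time $\tau$, we see that $r=k/m$ satisfies

$$X_2-V_0-X_3,\qquad ra\le H(X_3|V_0,X_2),\qquad rc\le1+H(X_2|V_0),\qquad rc\le H(Y).\tag{15}$$

By the support lemma and compactness, there is a largest $r=r_0$ for which (15) is feasible. Suppose $r_0\ge1$. Then (F1) forces $p^\circ$ and the chain $V_0-X_2-X_3$. By (F2), $H(X_2|V_0)=0$, so $\log3\le1$, which is false. Hence $r_{\rm old}<r^*$ for all small $e$.

**Example 2: the cut-set bound is loose.** Let $e=\frac13$. Let $S_1$ be uniform on three values, and let $S_2$ be the indicator of one of them. Then $a=\frac23$ and $c=\log3$.

Take $p^\circ$ and an independent uniform $X_1$, all independent of the sources. Then
$$\begin{aligned}I(X_1;Y,Y_3|X_2,X_3)&=a,& I(X_1,X_3;Y|X_2)&=\theta>a,\\ I(X_1,X_2;Y,Y_3|X_3)&=c,& I(X_1,X_2,X_3;Y)&=c.\end{aligned}$$
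So the cut-set bound permits rate 1. Since $X_1$ and $X_2$ are independent, so do the necessary conditions [1, Thms. 4 and 5]. The remaining one, [1, Prop. 6], holds with three independent uniform inputs.

Nevertheless $r^*<1$. Suppose a pmf in (12) had value at least 1. From $\nu\ge c$ and $\beta\ge c$ we get $H(Y)=\log3$ and $H(X_2|V_0,X_3)\ge\theta$. By (F1), the pmf of $(X_2,X_3)$ is $p^\circ$ and $V_0-X_3-X_2$ is a Markov chain. From $\beta-\eta\ge a$ we get $I(X_2;X_3|V_0)=0$. By (F2), $X_3$ is a function of $V_0$. Then $\mu=0<a$, a contradiction.
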